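\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gar}[1]{\mathbb{G}_{a(#1)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Exponentiation and Quillen's Dimension Theorem]{Exponentiation and Quillen's Dimension Theorem for Arbitrary Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We prove that the Krull dimension of the cohomology ring of a finite group scheme $\Gamma$ over $k$ exceeds the $p$-rank of $\Gamma$ by at most $(\dim \Lie \Gamma)^2$, and we prove the corresponding statement for the complexity of modules. For finite groups these are the theorems of Quillen and of Alperin and Evens. We also describe the infinitesimal one-parameter subgroups of an arbitrary affine algebraic group $G$, for every $p$, and show that they extend to $\Ga$ after a bounded loss of height. As an application, the cohomological variety of $G_{(r)}$ has a bounded number of irreducible components, and for large $r$ its dimension is $ar+b$, where $a$ is the largest dimension of a vector subgroup of $G$.
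\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper concerns two related problems in the cohomology of group schemes. We work over an algebraically closed field $k$ of characteristic $p>0$. An \textit{algebraic group} is an affine group scheme of finite type over $k$, not necessarily smooth or connected, and a \textit{subgroup} is a closed subgroup scheme. For an algebraic group $G$ we write $G_{(r)}$ for its $r$-th Frobenius kernel, and
\[
V_r(G)=\Hom_{gs/k}(\Gar{r},G)
\]
for its variety of infinitesimal one-parameter subgroups of height $\le r$. A.~Suslin, E.~Friedlander, and C.~Bendel \cite{SFB1,SFB2} proved that $V_r(G)$ is homeomorphic to the cohomological variety of $G_{(r)}$. The first problem, which goes back to their work, is to describe $V_r(G)$.

For a restricted Lie algebra $\mathfrak{g}$, let $\mathcal{N}_1(\mathfrak{g})=\{x \mid x^{[p]}=0\}$, and let $C_r(\mathcal{N}_1(\mathfrak{g}))$ be the variety of commuting $r$-tuples in it. An identification of $V_r(G)$ with $C_r(\mathcal{N}_1(\Lie G))$ was given in \cite{SFB1} for groups with an embedding of exponential type, and G.~McNinch \cite{M} found such embeddings for semisimple groups in large characteristic. Building on the exponential map of Serre and Seitz \cite{Sei}, P.~Sobaje \cite{So1} showed that homomorphisms from $\Gar{r}$ to the unipotent radical of a parabolic subgroup extend to $\Ga$, when $p$ is good and the radical has class less than $p$. He deduced the identification for reductive groups with $p$ at least the Coxeter number (and no factor $PSL_p$), and later obtained it in all pretty good characteristics \cite{So2}.

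For general $G$ both the extension property and the identification are false, already for smooth unipotent groups of dimension two (Remark \ref{fake}). We begin by showing that each of them fails only by a bounded amount. Fix an embedding $G \le GL_n$, suppose that the ideal of $G$ is generated by polynomials of degree at most $\delta\ge 1$ in the matrix entries, and put
\begin{equation}\label{constant}
c=\lfloor n^2\log_p \delta\rfloor .
\end{equation}

\begin{thm}\label{first}
Let $G$ be any algebraic group. For each $r\ge 1$ there is a map of sets
\[
\exp^r:\Hom_{gs/k}(\Gar{r+c},G)\longrightarrow \Hom_{gs/k}(\Ga,G)
\]
such that:
\begin{enumerate}
\item $\exp^r(\varphi)$ and $\varphi$ agree on $\Gar{r}$.
\item $\exp^r$ is equivariant for conjugation by $G(k)$.
\item If the images of $\varphi$ and $\varphi'$ commute, then so do the images of $\exp^r(\varphi)$ and $\exp^r(\varphi')$.
\end{enumerate}
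\end{thm}

Next, regard $V_r(G)$ as a subvariety of $V_r(GL_n)=C_r(\mathcal{N}_1(\mathfrak{gl}_n))$. For an embedding of exponential type, membership in $V_r(G)$ is tested on one entry of the tuple at a time. For an arbitrary embedding it is tested on a fixed number of consecutive entries.

\begin{thm}\label{second}
For any subgroup $G\le GL_n$ there are an integer $w\ge1$ and a closed subvariety $W\subseteq C_w(\mathcal{N}_1(\mathfrak{gl}_n))$ such that, for all $r\ge 1$,
\[
V_r(G)=\{(x_0,\ldots,x_{r-1})\in C_r(\mathcal{N}_1(\mathfrak{gl}_n)) \mid (x_{i-w+1},\ldots,x_i)\in W,\ 0\le i<r\},
\]
where $x_j=0$ for $j<0$.
\end{thm}

The second problem is to find the dimension of a cohomological variety. For a finite group scheme $\Gamma$ and a finite dimensional $\Gamma$-module $M$, let $\cx_\Gamma(M)$ be the complexity of $M$. Thus $\cx_\Gamma(k)$ is the Krull dimension of the even cohomology ring $H^{\bullet}(\Gamma,k)$. When $\Gamma$ is a finite group, Quillen's dimension theorem \cite{Q} says that $\cx_\Gamma(k)$ is the largest rank of an elementary abelian $p$-subgroup. J.~Alperin and L.~Evens \cite{AE} showed more generally that $\cx_\Gamma(M)$ is attained on such a subgroup.

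Following R.~Farnsteiner \cite{Fa}, call a finite group scheme \textit{elementary abelian} if it has the form
\[
E\cong \Gar{r_1}\times\cdots\times\Gar{r_m}\times(\mathbb{Z}/p)^s.
\]
Its \textit{rank} is $r_1+\cdots+r_m+s=\cx_E(k)$. The $p$\textit{-rank} $\rk_p(\Gamma)$ is the largest rank of an elementary abelian subgroup of $\Gamma$. H.~Chang and Farnsteiner \cite{CF} studied the group schemes of $p$-rank at most one, and Y.~Pan \cite{Pa} studied the related saturation rank. Quillen's equality does not hold for group schemes: for $p$ odd, $(SL_2)_{(1)}$ has $p$-rank one, and its cohomological variety has dimension two. Our main result bounds the discrepancy in terms of the dimension of the Lie algebra alone.

\begin{thm}\label{third}
Let $\Gamma$ be any finite group scheme, and let $d=\dim \Lie\Gamma$. Then
\[
\rk_p(\Gamma)\ \le\ \dim H^{\bullet}(\Gamma,k)\ \le\ \rk_p(\Gamma)+d^2 .
\]
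More generally, every finite dimensional $\Gamma$-module $M$ satisfies
\[
\max_E \cx_E(M)\ \le\ \cx_\Gamma(M)\ \le\ \max_E\cx_E(M)+d^2,
\]
where $E$ runs over the elementary abelian subgroups of $\Gamma$.
\end{thm}

The error term is independent of $p$, of $M$, of the group $\Gamma(k)$, and, most importantly, of the height of $\Gamma^\circ$. The case $d=0$ consists of the theorems of Quillen and Alperin--Evens. A quadratic error is unavoidable, since for odd $p$ and every odd $d$ the discrepancy can be as large as $(d^2-1)/8$ (Remark \ref{heis}). The key step in the proof is that a pair of mutual centralizers in an infinitesimal group scheme can move in at most $d^2$ parameters.

Finally, we combine these ideas to treat all Frobenius kernels of a given group at once. Recall that a \textit{vector subgroup} is a subgroup isomorphic to a power of $\Ga$.

\begin{thm}\label{fourth}
Let $G$ be any algebraic group. Let $a$ be the largest dimension of a vector subgroup of $G$, and let $d=\dim\Lie G$.
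\begin{enumerate}
\item For every $r\ge1$ we have $ar\le \dim H^{\bullet}(G_{(r)},k)\le ar+c+d^2$.
\item For each nonzero finite dimensional $G$-module $M$ there is an integer $b(M)$ such that
\[
\cx_{G_{(r)}}(M)=ar+b(M)\quad\text{for all sufficiently large } r.
\]
\item The number of irreducible components of the support variety of $M$ over $G_{(r)}$ is bounded independently of $r$.
\end{enumerate}
\end{thm}

The closest earlier result is that of P.~Levy, N.~Ngo, and K.~\v{S}ivic \cite{LNS}. They showed that the commuting $r$-tuples of nilpotent $n\times n$ matrices form a variety of dimension $(r+1)\lfloor n^2/4\rfloor$ for $n\ge4$, $r\ge7$ and $p>3$, and they computed complexities over $(GL_n)_{(r)}$ from this.

Some of our tools have earlier models. Sorting commuting tuples by a point of a Grassmannian is in the spirit of the elementary subalgebras of Carlson, Friedlander, and Pevtsova \cite{CFP}. Degree bounds for one-parameter subgroups are central to \cite{So1} and to Friedlander's notion of exponential degree \cite{Fr}. The form of Theorem \ref{first} is modeled on Greenberg's approximation theorem \cite{Gr}.

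\bigskip
Section 2 fixes notation and proves Theorems \ref{first} and \ref{second}. Section 3 studies centralizers and proves Theorem \ref{third}. In Section 4 we stratify $V_r(G)$ uniformly in $r$, prove Theorem \ref{fourth}, and compare $G_{(r)}$ with the finite group $G(\mathbb{F}_{p^r})$.

\section{Exponentiation for Arbitrary Algebraic Groups}

Varieties are reduced and are identified with their sets of $k$-points. Centralizers and intersections of subgroups are always scheme-theoretic. We write $k[\Gar{r}]=k[t]/(t^{p^r})$, so that a representation of $\Gar{r}$ is given by a matrix with entries in this ring. The group algebra of $\Gar{r}$ is $k[u_0,\ldots,u_{r-1}]/(u_0^p,\ldots,u_{r-1}^p)$, and $u_i$ acts as the coefficient of $t^{p^i}$ in that matrix.

By \cite[Proposition 1.2]{SFB1}, a tuple $(x_0,\ldots,x_{r-1})\in C_r(\mathcal{N}_1(\mathfrak{gl}_n))$ corresponds to the element
\begin{equation}\label{gln}
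\varphi(t)=\exp(tx_0)\exp(t^px_1)\cdots\exp(t^{p^{r-1}}x_{r-1})
\end{equation}
of $V_r(GL_n)$, where $\exp(x)=\sum_{i<p}x^i/i!$.

We will use the following structure theorem \cite[IV, \S3, no.~6]{DG}. Over a perfect field, a commutative affine group scheme of finite type whose Verschiebung is zero is isomorphic to
\begin{equation}\label{structure}
\Ga^{\,l}\times\Gar{e_1}\times\cdots\times\Gar{e_m}\times \Pi,
\end{equation}
where $\Pi$ is finite \'etale and killed by $p$. Homomorphisms into the factors are easy to write down. An element of $V_r(\Ga)$ is a polynomial $\sum_{j<r}b_jt^{p^j}$, and
\begin{equation}\label{late}
\textstyle\sum_{j<r}b_jt^{p^j}\in V_r(\Gar{e})\quad\Longleftrightarrow\quad b_j=0\text{ for all } j<r-e.
\end{equation}

For the rest of this section, $G\le GL_n$, $\delta$ and $c$ are as in (\ref{constant}). The idea is to place every infinitesimal one-parameter subgroup of $G$ inside a subgroup of the form (\ref{structure}), taken from one family that does not depend on $r$.

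\begin{defn}
Let $\mathcal{X}$ be the closed subvariety of $\coprod_m \mathrm{Gr}(m,M_n)$ consisting of the subspaces $J$ of the matrix algebra $M_n$ that are closed under multiplication, are commutative, and satisfy $x^p=0$ for all $x\in J$. For such a $J$ the affine space $1+J$ is a subgroup of $GL_n$, and we set
\[
E_J=G\cap(1+J).
\]
For $\varphi\in V_r(G)$, let $J(\varphi)$ be the span of the coefficients of the positive powers of $t$ in $\varphi(t)$.
\end{defn}

By (\ref{gln}), $J(\varphi)$ is the non-unital algebra generated by the $x_i$, so it belongs to $\mathcal{X}$. Moreover, $\varphi$ factors through $E_J$ if and only if $J(\varphi)\subseteq J$.

\begin{lemma}\label{bezout}
Let $K$ be a perfect field containing the coefficients of the chosen equations of $G$, and let $J\subseteq M_n(K)$ be a subspace as above. Then $E_J$ has the form (\ref{structure}) over $K$, with
\[
e_1+\cdots+e_m+\log_p|\Pi|\le c .
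\]
\end{lemma}

\begin{proof}
The group $1+J$ is smooth, commutative and killed by $p$. Multiplication by $p$ is Frobenius followed by Verschiebung, and the Frobenius morphism of a smooth group is faithfully flat. Hence the Verschiebung of $1+J$ is zero. The same is then true of $E_J$, which gives (\ref{structure}).

For the inequality we may take $K$ algebraically closed. Let $\nu=\dim J$. The scheme $E_J$ is defined in the affine space $1+J$ by equations of degree at most $\delta$. It has $|\Pi|$ irreducible components, each of dimension $l$ and multiplicity $p^{e_1+\cdots+e_m}$. Taking $\nu-l$ general linear combinations of the equations, we obtain a complete intersection of dimension $l$ containing $E_J$. Each component of $E_J$ is a component of this complete intersection, with at least the same multiplicity. B\'ezout's inequality \cite[\S12.3]{Fu} now gives
\[
p^{e_1+\cdots+e_m}|\Pi|\le\delta^{\nu-l}\le\delta^{n^2}.
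\]
The left side is a power of $p$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $\varphi\in V_{r+c}(G)$ and $J=J(\varphi)$. Then $\varphi$ factors through
\[
E_J^\circ\cong\Ga^{\,l}\times\Gar{e_1}\times\cdots\times\Gar{e_m}.
\]
Each $e_i$ is at most $c$ by Lemma \ref{bezout}. By (\ref{late}), the component of $\varphi$ in $\Gar{e_i}$ is therefore trivial on $\Gar{r}$. The component in $\Ga^{\,l}$ is given by additive polynomials, and these same polynomials define a homomorphism $\psi:\Ga\to\Ga^{\,l}\le E_J$. Thus $\psi$ agrees with $\varphi$ on $\Gar{r}$ and factors through $1+J(\varphi)$.

Choose such a $\psi$ for one $\varphi$ in each $G(k)$-orbit, and set $\exp^r(g\cdot\varphi)=g\cdot\psi$. An element of $G(k)$ fixing $\varphi$ commutes with $J(\varphi)$, and so fixes $\psi$. The map is therefore well defined, and it satisfies (1) and (2). Also $\exp^r(\varphi)$ factors through $1+J(\varphi)$ for every $\varphi$. If $\varphi(s)\varphi'(t)=\varphi'(t)\varphi(s)$, then comparing coefficients shows that $J(\varphi)$ commutes with $J(\varphi')$. This proves (3).
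\end{proof}

The map just constructed depends on choices, unlike the one in \cite{So1}. Note that $c=0$ when $p>\delta^{n^2}$, and in that case no height is lost.

\bigskip
For Theorem \ref{second} we need to know that the action of $u_i$ involves only a bounded number of the factors in a product such as (\ref{gln}).

\begin{lemma}\label{window}
Let $N,D\ge1$, and let $w\ge 1+(N-1)\log_p(2D)$ be an integer. Let $\gamma_0,\ldots,\gamma_{r-1}\in M_N(k[t])$ have constant term $1$ and degree at most $D$. Suppose that their coefficients of positive degree are all nilpotent and commute with one another. Set $\gamma_j=1$ for $j<0$. Then, for $0\le i<r$, the coefficient of $t^{p^i}$ in $\prod_{j=0}^{r-1}\gamma_j(t^{p^j})$ equals the coefficient of $t^{p^{w-1}}$ in $\prod_{j=0}^{w-1}\gamma_{i-w+1+j}(t^{p^j})$.
\end{lemma}

\begin{proof}
Write $\gamma_j=\sum_m\gamma_{j,m}t^m$. The first coefficient is the sum of all products $\gamma_{j_1,m_1}\cdots\gamma_{j_s,m_s}$ with
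\[
j_1<\cdots<j_s\le i,\qquad 1\le m_h\le D,\qquad m_1p^{j_1}+\cdots+m_sp^{j_s}=p^i.
\]
The second is the sum of those products in which $j_1\ge i-w+1$. So it suffices to prove this inequality for every nonzero product.

A product of $N$ commuting nilpotent $N\times N$ matrices is zero, so $s\le N-1$. Put $j_{s+1}=i$. For $1\le h\le s$, the positive integer $m_1p^{j_1}+\cdots+m_hp^{j_h}$ is less than $2Dp^{j_h}$. It is also divisible by $p^{j_{h+1}}$, since it equals $p^i$ minus the remaining terms. Hence $j_{h+1}-j_h\le\log_p(2D)$. Summing over $h$ gives $i-j_1\le w-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Chevalley's theorem \cite[Theorem 4.27]{Mi}, there are a representation $\rho:GL_n\to GL_N$ and a subspace $L\subseteq k^N$ whose scheme-theoretic stabilizer is $G$. For $x\in\mathcal{N}_1(\mathfrak{gl}_n)$ the matrix $\exp(tx)$ has determinant $1$ and degree less than $p$. The degree of $\rho(\exp(tx))$ is therefore bounded by some $D\ge1$ independent of $x$. Choose $w$ as in Lemma \ref{window}. For $y\in C_w(\mathcal{N}_1(\mathfrak{gl}_n))$, let $\Theta(y)$ be the coefficient of $t^{p^{w-1}}$ in $\prod_{j=0}^{w-1}\rho(\exp(t^{p^j}y_j))$, and define the closed subvariety
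\[
W=\{y \mid \Theta(y)L\subseteq L\}.
\]

Let $\varphi$ be given by (\ref{gln}). It factors through $G$ exactly when $L$ is a $\Gar{r}$-submodule of $k^N$, that is, when $L$ is stable under $u_0,\ldots,u_{r-1}$. The matrices $\gamma_j(t)=\rho(\exp(tx_j))$ are commuting representations of $\Ga$, so their coefficients of positive degree are nilpotent and commute. By Lemma \ref{window}, $u_i$ acts as $\Theta(x_{i-w+1},\ldots,x_i)$. The theorem follows.
\end{proof}

\begin{remark}\label{fake}
For $m\ge1$, let $U_m$ be the affine plane with the group law
\[
(x,y)(x',y')=(x+x',\ y+y'+x(x')^{p^m}).
\]
An element of $V_r(U_m)$ is a pair $(f,g)$ with $f$ additive and
\[
g(s+t)-g(s)-g(t)=f(s)f(t)^{p^m}.
\]
The left side is symmetric in $s$ and $t$, so $f$ and $f^{p^m}$ are linearly dependent. Since $f$ has no constant term, this forces $f^{p^m}=0$. Thus $V_r(U_m)=V_r(\Gar{m}\times\Ga)$ has dimension $r+\min(r,m)$. By contrast, $\Lie U_m\cong\Lie\Ga^2$, so $C_r(\mathcal{N}_1(\Lie U_m))$ has dimension $2r$.

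The same argument shows that $f=0$ for every homomorphism $\Ga\to U_m$. Hence Theorem \ref{first}(1) fails for $U_m$ if $c$ is replaced by a number smaller than $m$. In particular, the loss of height cannot be bounded in terms of $\dim G$.
\end{remark}

\section{Centralizers in Finite Group Schemes}

We first recall what we need about support varieties. Let $\Gamma$ be a finite group scheme with group algebra $k\Gamma$, and let $M$ be a finite dimensional $\Gamma$-module. Its support variety $|\Gamma|_M$ is the zero set of the kernel of $H^\bullet(\Gamma,k)\to H^*(\Gamma,\End_kM)$.

\begin{enumerate}
\item[(A)] By \cite{FS}, the ring $H^\bullet(\Gamma,k)$ is finitely generated, and $H^*(\Gamma,M)$ is a finite module over it. Consequently, restriction to a subgroup induces a finite map of cohomological varieties. Another standard consequence is that $\dim|\Gamma|_M$ equals $\cx_\Gamma(M)$, the rate of growth of a minimal projective resolution of $M$. This number does not depend on the coproduct of $k\Gamma$.

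\item[(B)] Suppose that $\Gamma$ is infinitesimal of height $\le r$. By \cite[Theorem 5.2, Corollary 6.8]{SFB2}, $|\Gamma|_M$ is homeomorphic to the closed subset
\[
V_r(\Gamma)_M=\{\varphi\in V_r(\Gamma)\mid \varphi^*M \text{ is not free over } k[u_{r-1}]/(u_{r-1}^p)\}.
\]

\item[(C)] Let $\Lambda$ be a unital associative $\Gamma$-algebra. By Suslin's detection theorem \cite{Su}, a class in $H^*(\Gamma,\Lambda)$ is nilpotent provided that, for every field extension $K/k$, its restriction to every subgroup of $\Gamma_K$ of the form $\Gar{r}\times(\mathbb{Z}/p)^s$ is nilpotent.
\end{enumerate}

In a finite group there are only finitely many elementary abelian subgroups, whereas in a group scheme they move in families. These families account for the failure of Quillen's equality. We will control them by passing to double centralizers.

Until the proof of Theorem \ref{third}, assume that $\Gamma$ is infinitesimal. Let $R=k[\Gamma]$, with maximal ideal $\mathfrak{m}$, so that $d=\dim\mathfrak{m}/\mathfrak{m}^2$. For a subgroup $H$, let $I_H\subseteq R$ be its ideal. Let $\mathfrak{m}_H$ be the maximal ideal of the local ring $k[\Gamma/H]=R^H$, and let $T_H=(\mathfrak{m}_H/\mathfrak{m}_H^2)^*$ be the tangent space of $\Gamma/H$. The map $\Lie\Gamma\to T_H$ need not be surjective, so the bound in the next lemma requires an argument.

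\begin{lemma}\label{conormal}
Multiplication induces an isomorphism $(\mathfrak{m}_H/\mathfrak{m}_H^2)\otimes k[H]\cong I_H/I_H^2$, and $\dim T_H\le d$.
\end{lemma}

\begin{proof}
The map $\Gamma\to\Gamma/H$ is faithfully flat, and its fibre over the base point is $H$. So $I_H=\mathfrak{m}_HR$, and the first claim follows by flatness.

Write $R$ as a quotient of a power series ring $P$ in $d$ variables. Like the coordinate ring of any infinitesimal group scheme over $k$, the ring $k[H]$ has the form $k[y_1,\ldots,y_m]/(y_1^{p^{n_1}},\ldots,y_m^{p^{n_m}})$ with all $n_i\ge1$ \cite[III, \S3, 6.3]{DG}. Lift the $y_i$ to $P$, and complete them to a regular system of parameters using $d-m$ elements of the kernel of $P\to k[H]$. This kernel is then generated by those $d-m$ elements together with the $y_i^{p^{n_i}}$. Hence $I_H$ is generated by $d$ elements. Since $I_H/I_H^2$ is free of rank $\dim T_H$ over $k[H]$, we get $\dim T_H\le d$.
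\end{proof}

Let $\mathrm{Hilb}(\Gamma)$ be the Hilbert scheme of closed subschemes of $\Gamma$. It is the closed subscheme of $\coprod_m\mathrm{Gr}(m,R)$ that parametrizes ideals. Let
\[
\kappa:\Gamma\times\Gamma\to\Gamma,\qquad \kappa(x,y)=xyx^{-1}y^{-1}.
\]

\begin{defn}
Let $\mathcal{P}\subseteq\mathrm{Hilb}(\Gamma)\times\mathrm{Hilb}(\Gamma)$ be the closed subscheme of pairs $(S,S')$ such that $\kappa$ is trivial on $S\times S'$. In other words, $\mathcal{P}$ is the common zero scheme of the sections $\kappa^*f$, for $f\in\mathfrak{m}$, of the vector bundle with fibres $k[S]\otimes k[S']$.
\end{defn}

\begin{prop}\label{tangent}
Let $Z$ and $H$ be subgroups of $\Gamma$ with $Z=\Cent_\Gamma(H)$ and $H=\Cent_\Gamma(Z)$. Then the tangent space of $\mathcal{P}$ at $(Z,H)$ has dimension at most $(\dim T_Z)(\dim T_H)\le d^2$.
\end{prop}

\begin{proof}
Since $Z$ and $H$ commute, the identities
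\[
\kappa(xz,h)=\kappa(x,h),\qquad \kappa(z,yh)=\kappa(z,y)
\]
hold for all points $x,y$ of $\Gamma$, $z$ of $Z$ and $h$ of $H$, with values in any $k$-algebra. So $\kappa$ induces morphisms
\[
\kappa_1:(\Gamma/Z)\times H\to\Gamma,\qquad \kappa_2:Z\times(\Gamma/H)\to\Gamma,
\]
and these are trivial over the base points of $\Gamma/Z$ and $\Gamma/H$. For $f\in\mathfrak{m}$ we therefore have $\kappa_1^*f\in\mathfrak{m}_Z\otimes k[H]$ and $\kappa_2^*f\in k[Z]\otimes\mathfrak{m}_H$. Reducing modulo $\mathfrak{m}_Z^2$ and $\mathfrak{m}_H^2$ gives linear maps
\[
\lambda_f:T_Z\to k[H],\qquad \mu_f:T_H\to k[Z].
\]

We claim that
\begin{equation}\label{nondeg}
\bigcap_{f\in\mathfrak{m}}\ker\lambda_f=0,\qquad \bigcap_{f\in\mathfrak{m}}\ker\mu_f=0 .
\end{equation}
View $v\in T_Z$ as a point of $\Gamma/Z$ over the dual numbers $k[\epsilon]$. The pullback of $f$ along $\kappa_1(v,-)$ is $\epsilon\lambda_f(v)$. So if $v$ lies in the first intersection, then $\kappa_1(v,-)$ is trivial. Choose a faithfully flat $k[\epsilon]$-algebra $B$ and a point $x\in\Gamma(B)$ lifting $v$. Then $x$ centralizes $H_B$, and hence $x\in Z(B)$. By faithful flatness $v=0$. The second equality is proved in the same way, using $H=\Cent_\Gamma(Z)$.

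We now compute the tangent space. A tangent vector to $\mathrm{Hilb}(\Gamma)$ at $Z$ is an element $\xi\in\Hom_R(I_Z/I_Z^2,k[Z])$. In the corresponding flat deformation of $k[Z]$ over $k[\epsilon]$, an element $g\in I_Z$ has image $\epsilon\xi(g)$. The same description applies to $H$. By Lemma \ref{conormal}, a tangent vector to $\mathrm{Hilb}(\Gamma)\times\mathrm{Hilb}(\Gamma)$ at $(Z,H)$ can be regarded as a pair
\[
\xi\in k[Z]\otimes T_Z,\qquad \eta\in T_H\otimes k[H].
\]
For $f\in\mathfrak{m}$ the function $\kappa^*f$ vanishes on $Z\times H$, so $\kappa^*f=F_1+F_2$ with $F_1\in I_Z\otimes R$ and $F_2\in R\otimes I_H$. The image of $F_1$ in $I_Z\otimes k[H]$ is $\kappa_1^*f$, and the image of $F_2$ in $k[Z]\otimes I_H$ is $\kappa_2^*f$. On the product of the two deformed subschemes, $F_1$ therefore restricts to $\epsilon(1\otimes\lambda_f)(\xi)$, and $F_2$ restricts to $\epsilon(\mu_f\otimes1)(\eta)$. Thus $(\xi,\eta)$ is tangent to $\mathcal{P}$ if and only if
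\begin{equation}\label{linear}
(1\otimes\lambda_f)(\xi)+(\mu_f\otimes1)(\eta)=0\quad\text{in } k[Z]\otimes k[H],\quad\text{for all } f\in\mathfrak{m}.
\end{equation}

Let $s=\dim T_Z$. By (\ref{nondeg}), the functionals $\tau\circ\lambda_f$, with $\tau\in k[H]^*$ and $f\in\mathfrak{m}$, span $T_Z^*$. Choose among them a basis $\tau_1\circ\lambda_{f_1},\ldots,\tau_s\circ\lambda_{f_s}$. We finish by showing that the linear map
\[
(\xi,\eta)\longmapsto\big((1\otimes\tau_1)(\eta),\ldots,(1\otimes\tau_s)(\eta)\big)\in T_H^{\,s}
\]
is injective on the solutions of (\ref{linear}). Suppose that a solution maps to zero. Applying $1\otimes\tau_j$ to (\ref{linear}) with $f=f_j$ gives $(1\otimes(\tau_j\circ\lambda_{f_j}))(\xi)=0$ for every $j$, so $\xi=0$. Then (\ref{linear}) says that $(\mu_f\otimes1)(\eta)=0$ for all $f$, and (\ref{nondeg}) gives $\eta=0$.
\end{proof}

\begin{prop}\label{fibre}
Let $Y$ be an irreducible variety, and let $y\mapsto\varphi_y$ be a morphism $Y\to V_r(\Gamma)$. Then there is an elementary abelian subgroup $E\le\Gamma$ such that the closed set $\{y\in Y\mid\varphi_y\in V_r(E)\}$ is nonempty and has dimension at least $\dim Y-d^2$.
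\end{prop}

\begin{proof}
Put $H_y=\Cent_\Gamma(\operatorname{im}\varphi_y)$ and $Z_y=\Cent_\Gamma(H_y)$. Then $\operatorname{im}\varphi_y\le Z_y$, and it follows that $H_y=\Cent_\Gamma(Z_y)$. The image of $\varphi_y$ is commutative, so it also lies in $H_y$. Hence $Z_y\le H_y$, and so $Z_y$ is commutative.

These subgroups vary algebraically over a dense open subset of $Y$. To see this, recall that the centralizer of a morphism from a finite locally free $Y$-scheme to $\Gamma\times Y$ is a closed subgroup scheme of $\Gamma\times Y$, and that its formation commutes with base change. So the $H_y$ are the fibres of a closed subgroup scheme. After shrinking $Y$, we may assume by generic flatness that it is flat over $Y$. Its centralizer then has fibres $Z_y$, and after shrinking $Y$ again this is flat as well. We obtain a morphism
\[
\theta:Y\to\mathcal{P},\qquad y\mapsto(Z_y,H_y).
\]

Fix $y\in Y$. The closure of $\theta(Y)$ is irreducible and contains $\theta(y)$, so it has dimension at most $d^2$ by Proposition \ref{tangent}. The fibre of $\theta$ through $y$ therefore has dimension at least $\dim Y-d^2$. For each $y'$ in this fibre, $\varphi_{y'}$ factors through $Z_{y'}=Z_y$.

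Let $E$ be the kernel of the Verschiebung $Z_y\to Z_y^{(1/p)}$. It is elementary abelian by (\ref{structure}). Verschiebung is natural and vanishes on $\Gar{r}$, so every homomorphism $\Gar{r}\to Z_y$ factors through $E$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Now let $\Gamma$ be any finite group scheme. It is enough to prove the statement about modules, since the first statement is the case $M=k$. We may assume $M\ne0$. The lower bound holds because $k\Gamma$ is free over $kE$.

For an elementary abelian $p$-subgroup $A\le\Gamma(k)$, possibly trivial, let $\Gamma_A$ be the centralizer of $A$ in $\Gamma^\circ$. Then $\Gamma_A\times A$ is a subgroup of $\Gamma$. Since $\Gamma(K)=\Gamma(k)$ for every field extension $K/k$, each subgroup appearing in (C) lies in $(\Gamma_A\times A)_K$ for some $A$. Apply (C) with $\Lambda=\End_kM$. It shows that a homogeneous element of $H^\bullet(\Gamma,k)$ vanishes on $|\Gamma|_M$ if and only if its restrictions vanish on all of the $|\Gamma_A\times A|_M$. There are finitely many $A$, and the restriction maps are finite by (A). So $|\Gamma|_M$ is the union of the images of these varieties, and we can fix an $A$ with
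\[
\cx_\Gamma(M)=\cx_{\Gamma_A\times A}(M).
\]

Let $s$ be the rank of $A$, put $A'=(\Gar{1})^s$, and choose an algebra isomorphism $kA\cong kA'$. Tensoring it with the identity of $k\Gamma_A$ makes $M$ a module for the infinitesimal group scheme $\Gamma_A\times A'$. Complexity does not depend on the coproduct, so
\begin{equation}\label{swap}
\cx_{H\times A}(M)=\cx_{H\times A'}(M)\quad\text{for every subgroup } H\le\Gamma_A .
\end{equation}

Take $r\ge1$ at least the height of $\Gamma_A$. By (B) and (\ref{swap}), the variety $V_r(\Gamma_A\times A')_M$ has an irreducible component $Y$ of dimension $\cx_\Gamma(M)$. Apply Proposition \ref{fibre} to the projection $Y\to V_r(\Gamma_A)$, noting that $\dim\Lie\Gamma_A\le d$. We obtain an elementary abelian subgroup $E\le\Gamma_A$ such that
\[
\dim\big(Y\cap V_r(E\times A')\big)\ge\cx_\Gamma(M)-d^2 .
\]
This intersection lies in $V_r(E\times A')_M$. Using (B) and (\ref{swap}) once more, we find that $\cx_{E\times A}(M)\ge\cx_\Gamma(M)-d^2$. As $E\times A$ is an elementary abelian subgroup of $\Gamma$, the theorem is proved.
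\end{proof}

\begin{remark}\label{heis}
Let $p$ be odd, and let $(Q,\omega)$ be a symplectic space of dimension $2m$. Consider the Heisenberg group $Q\times\Ga$, with product
\[
(v,z)(v',z')=(v+v',\ z+z'+\tfrac12\omega(v,v')).
\]
Let $\Gamma$ be its $r$-th Frobenius kernel, where $r\ge \max(m,1)$. Here $d=2m+1$. The image in $Q$ of a commutative subgroup of $\Gamma$ spans an isotropic subspace. Such a subgroup thus lies in $(L\times\Ga)_{(r)}$ for some Lagrangian $L$, and so $\rk_p(\Gamma)=(m+1)r$.

The Lagrangians form a variety of dimension $m(m+1)/2$. Each $V_r(L\times\Ga)$ has dimension $(m+1)r$, and a general element of it determines $L$. Therefore
\[
\dim H^\bullet(\Gamma,k)-\rk_p(\Gamma)\ \ge\ \frac{m(m+1)}{2}=\frac{d^2-1}{8}.
\]
So the exponent $2$ in Theorem \ref{third} is optimal. We do not know the best constant in front of $d^2$.
\end{remark}

\section{Cohomological Varieties of Frobenius Kernels}

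We return to an algebraic group $G\le GL_n$ and to the notation of Section 2. Note that $V_r(G)=V_r(G_{(r)})$. We first cut $\mathcal{X}$ into pieces over which the groups $E_J^\circ$ form a constant family, up to a purely inseparable base change.

\begin{lemma}\label{spread}
The variety $\mathcal{X}$ is a finite disjoint union of irreducible locally closed subvarieties $X_\alpha$, each equipped with the following data:
\begin{enumerate}
\item an irreducible affine variety $X'_\alpha$, and a finite bijective morphism $X'_\alpha\to X_\alpha$, written $x\mapsto J_x$;
\item a group $E_\alpha=\Ga^{a_\alpha}\times N_\alpha$, where $N_\alpha$ is a product of Frobenius kernels of $\Ga$ and has order $p^{e_\alpha}$ with $e_\alpha\le c$;
\item a morphism $\iota:X'_\alpha\times E_\alpha\to G$ such that $\iota_x=\iota(x,-)$ is an isomorphism of groups from $E_\alpha$ onto $E_{J_x}^\circ$, for every $x\in X'_\alpha$.
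\end{enumerate}
\end{lemma}

\begin{proof}
The $E_J$ are the fibres of a closed subgroup scheme $\mathcal{E}$ of $\mathcal{X}\times G$. By noetherian induction, it suffices to construct the data over some dense open subset of a given irreducible locally closed subvariety $X\subseteq\mathcal{X}$.

Let $K$ be the perfect closure of $k(X)$. Lemma \ref{bezout} gives a group $E_\alpha$ as in (2), and a homomorphism $(E_\alpha)_K\to\mathcal{E}_K$ which is an open immersion. The field $K$ is a filtered union of rings $k[X']$, where $X'$ is an irreducible affine variety with a finite bijective morphism onto a dense open subset of $X$. By the limit theorems of \cite[\S8]{EGA}, for one such $X'$ our map comes from a homomorphism $X'\times E_\alpha\to X'\times_{\mathcal{X}}\mathcal{E}$ which is again an open immersion. In each fibre the image is a connected open subgroup, and hence is the identity component.
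\end{proof}

For $r\ge \max(c,1)$, (\ref{late}) shows that the elements of $V_r(E_\alpha)$ are the maps
\begin{equation}\label{coords}
\psi(t)=\Big(\sum_{j=0}^{r-1}v_jt^{p^j},\ \chi(t^{p^{r-c}})\Big),\qquad v_j\in k^{a_\alpha},\quad\chi\in V_c(N_\alpha).
\end{equation}
(If $c=0$, then $N_\alpha$ is trivial and $\chi$ is to be omitted.) So $V_r(E_\alpha)$ is an affine space of dimension $a_\alpha r+e_\alpha$. Define
\[
\pi_{\alpha,r}:X'_\alpha\times V_r(E_\alpha)\to V_r(G),\qquad(x,\psi)\mapsto\iota_x\circ\psi .
\]
Let $\Omega_\alpha(r)$ be the set of pairs $(x,\psi)$ with $J(\iota_x\circ\psi)=J_x$, and let
\[
Y_\alpha(r)=\{\varphi\in V_r(G)\mid J(\varphi)\in X_\alpha\}.
\]
The next result is an analogue of Quillen's stratification, with an index set that does not depend on $r$.

\begin{thm}\label{strata}
The variety $V_r(G)$ is the disjoint union of the locally closed subsets $Y_\alpha(r)$. The set $\Omega_\alpha(r)$ is open in $X'_\alpha\times V_r(E_\alpha)$, and $\pi_{\alpha,r}$ maps it bijectively onto $Y_\alpha(r)$. For each $\alpha$, either $Y_\alpha(r)$ is always empty, or for all large $r$ it is irreducible of dimension
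\[
a_\alpha r+e_\alpha+\dim X_\alpha .
\]
\end{thm}

\begin{proof}
The space $J(\varphi)$ is spanned by finitely many matrices which depend algebraically on $\varphi$. So the locus where it has a given dimension is locally closed, and on that locus $\varphi\mapsto J(\varphi)$ is a morphism to $\mathcal{X}$. This proves the first assertion.

We always have $J(\iota_x\circ\psi)\subseteq J_x$, and $\dim J_x$ is constant on $X'_\alpha$. Equality is therefore an open condition. If $\varphi\in Y_\alpha(r)$, then $J(\varphi)=J_x$ for a unique $x$. Since $\varphi$ factors through $E_{J_x}^\circ$, it equals $\iota_x\circ\psi$ for a unique $\psi$. This proves the second assertion.

Finally, sending $\varphi(t)$ to $\varphi(t^p)$ maps $V_r(G)$ into $V_{r+1}(G)$ and does not change $J(\varphi)$. So once $Y_\alpha(r)$ is nonempty, it is nonempty for all larger $r$. In that case $\Omega_\alpha(r)$ is dense in the irreducible variety $X'_\alpha\times V_r(E_\alpha)$, and the last assertion follows.
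\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
(1) The $r$-th Frobenius kernel of a vector subgroup of dimension $a$ is elementary abelian of rank $ar$. Conversely, let $E\le G_{(r)}$ be elementary abelian. The image $J$ in $M_n$ of the augmentation ideal of $kE$ belongs to $\mathcal{X}$, and $E\le(E_J)_{(r)}$. By Lemma \ref{bezout}, this last group has order at most $p^{ar+c}$. Hence
\[
ar\le\rk_p(G_{(r)})\le ar+c,
\]
and (1) follows from Theorem \ref{third}.

(2) and (3). Let $\rho:G\to GL(M)$ be the representation, and fix $\alpha$. For $x\in X'_\alpha$ and $\psi$ as in (\ref{coords}), we have
\[
\rho\iota_x\psi(t)\equiv\prod_{j=0}^{r-1}\gamma_j(t^{p^j})\pmod{t^{p^r}} .
\]
Here $\gamma_j(t)=\rho\iota_x(v_jt)$, except that $\gamma_{r-c}$ has the additional factor $\rho\iota_x\chi(t)$, which we regard as a polynomial of degree less than $p^c$. The entries of $\rho\circ\iota$ are regular functions on $X'_\alpha\times E_\alpha$, so the degrees of the $\gamma_j$ are bounded independently of $x$, $\psi$ and $r$. Their coefficients of positive degree lie in the image of the augmentation ideal of the distribution algebra of $E_\alpha$. These coefficients therefore commute and are nilpotent.

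By Lemma \ref{window}, there is a $w\ge\max(c,1)$ such that, for $r\ge w$, the action of $u_{r-1}$ on $M$ is a function of $(x,v_{r-w},\ldots,v_{r-1},\chi)$, and this function is the same for all $r$. Put $S_\alpha=\pi_{\alpha,w}^{-1}(V_w(G)_M)$. Then
\begin{equation}\label{product}
\pi_{\alpha,r}^{-1}\big(V_r(G)_M\big)=(k^{a_\alpha})^{r-w}\times S_\alpha\qquad(r\ge w),
\end{equation}
where the first factor records $v_0,\ldots,v_{r-w-1}$.

For each irreducible component $S$ of $S_\alpha$, let
\[
S(r)=\Omega_\alpha(r)\cap\big((k^{a_\alpha})^{r-w}\times S\big).
\]
Replacing $\psi(t)$ by $\psi(t^p)$ inserts a zero in front of the $v_j$, and so maps $S(r)$ into $S(r+1)$. Hence $S(r)$ is either always empty, or is irreducible of dimension $a_\alpha(r-w)+\dim S$ for all large $r$. By Theorem \ref{strata} and (\ref{product}), $\pi_{\alpha,r}$ is injective on $S(r)$, and $V_r(G)_M$ is the union of the sets $\pi_{\alpha,r}(S(r))$ over the finitely many pairs $(\alpha,S)$. In view of (B), this proves (3).

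It also shows that, for large $r$, the complexity $\cx_{G_{(r)}}(M)$ is the maximum of finitely many linear functions of $r$ with integer coefficients. So it is eventually equal to one of them. Its slope is at most $a$, because $a_\alpha\le a$ for every $\alpha$.

To see that the slope is exactly $a$, take a vector subgroup $\Ga^{\,a}\le G$, and consider the homomorphisms $\varphi(t)=\sum_{j<r}v_jt^{p^j}$ into it. By Lemma \ref{window}, there is a $w'$ independent of $r$ such that $u_{r-1}$ acts as zero on $M$ whenever $v_j=0$ for all $j\ge r-w'$. Since $M\ne0$, all such $\varphi$ lie in $V_r(G)_M$. Hence $\cx_{G_{(r)}}(M)\ge a(r-w')$, and (2) follows.
\end{proof}

We close with a comparison between Frobenius kernels and finite groups of rational points. Remark \ref{fake} shows that the Lie algebra of $G$ does not determine the growth of $\dim V_r(G)$. The finite groups do determine it.

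\begin{cor}
Let $k=\overline{\mathbb{F}}_p$, and suppose that the equations of $G\le GL_n$ have coefficients in $\mathbb{F}_p$. Then there is an $r_1\ge1$ such that, for every positive multiple $r$ of $r_1$,
\[
-c\ \le\ \dim H^\bullet(G_{(r)},k)-\dim H^\bullet(G(\mathbb{F}_{p^r}),k)\ \le\ c+d^2 .
\]
\end{cor}

\begin{proof}
Choose $r_1$ so that some embedding $\Ga^{\,a}\to G$ is defined over $\mathbb{F}_{p^{r_1}}$. Let $q=p^r$ with $r_1\mid r$. Then $G(\mathbb{F}_q)$ contains an elementary abelian $p$-subgroup of rank $ar$.

Conversely, let $A\le G(\mathbb{F}_q)$ be an elementary abelian $p$-subgroup, and let $J$ be the $\mathbb{F}_q$-span of the matrices $g-1$, for $g\in A$. Then $J$ is a commutative non-unital algebra in which all $p$-th powers vanish, and $A\le E_J(\mathbb{F}_q)$. Lemma \ref{bezout}, applied with $K=\mathbb{F}_q$, gives $|A|\le q^ap^c$. By Quillen's theorem,
\[
ar\le\dim H^\bullet(G(\mathbb{F}_q),k)\le ar+c .
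\]
Comparing this with Theorem \ref{fourth}(1) gives the result.
\end{proof}

\end{document}
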